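# A short proof of the Unal–Wagner bound for rate–distortion with many decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unal and Wagner bounded the rate–distortion function with side information at many decoders by a linear program. We give a short, self-contained proof of their achievability theorem. The main observation is that the decoders' ability to identify their codewords already implies the one covering estimate that the encoder needs. The proof uses the weak law of large numbers, Markov's inequality, a change of measure and a symmetry argument. It works on general alphabets, so the Gaussian version follows without quantization. We also give short proofs of their lower bound and of their odd-cycle formula.

## 1. The theorem

Let $(\mathbf X,\mathbf Y_1,\dots,\mathbf Y_m)$ consist of $n$ independent copies of $(X,Y)$, where $Y=(Y_1,\dots,Y_m)$. An encoder maps $\mathbf X$ to one of $M$ messages. Decoder $l$ reconstructs the source from the message and $\mathbf Y_l$, under a distortion measure $d_l\ge0$. We allow $d_l$ to be vector-valued, with inequalities read coordinatewise. Logarithms are to base 2, and $A-B-C$ denotes a Markov chain.

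A rate $R$ is *$\mathbf D$-achievable* if, for every $\epsilon>0$ and all large $n$, some code has $\log M\le n(R+\epsilon)$ and expected average distortion at most $D_l+\epsilon$ at each decoder $l$. The infimum of such rates is $R(\mathbf D)$.

Let $\mathcal S$ be the family of the $k=2^m-1$ nonempty subsets of $\{1,\dots,m\}$, and let $\mathcal S_l=\{S\in\mathcal S:l\in S\}$. For auxiliary variables $U=(U_S)_{S\in\mathcal S}$ and $\mathcal A\subseteq\mathcal S$, write $U_{\mathcal A}=(U_S)_{S\in\mathcal A}$. Call $U$ *admissible* if $U-X-Y$ and there are functions $g_l$ with
$$\mathbb E\,d_l\big(X,g_l(U_{\mathcal S_l},Y_l)\big)\le D_l\qquad(1\le l\le m).$$

**Theorem 1** (Unal–Wagner [1, Theorem 1]). *Let all alphabets be finite, let $U$ be admissible, and let $S_1,\dots,S_k$ be any ordering of $\mathcal S$. Suppose that numbers $R_S,r_S\ge0$ satisfy*
$$R_{S_j}+r_{S_j}\ge I(U_{S_j};X,U_{S_1},\dots,U_{S_{j-1}})\qquad\text{for all }j,\tag{1}$$
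$$\sum_{S\in\mathcal A}r_S\le\sum_{S\in\mathcal A}H(U_S)-H(U_{\mathcal A}\mid U_{\mathcal S_l\setminus\mathcal A},Y_l)\qquad\text{for all $l$ and }\mathcal A\subseteq\mathcal S_l.\tag{2}$$
*Then $R(\mathbf D)\le\sum_SR_S$. Moreover, $R(\mathbf D)$ is at most the lower convex envelope, in $\mathbf D$, of the infimum of these bounds.*

## 2. Previous proofs and what is new

Wyner and Ziv [2] solved the one-decoder problem. Heegard and Berger [3] proposed a bound for many decoders, which Timo, Chan and Grant [4] refuted and revised. Unal and Wagner found a gap in the revised proof. Both errors concern the same step: the encoder must find codewords that are all jointly compatible.

The proof in [1] handles this step by encoding in $k$ stages, with an increasing sequence of typicality tolerances. It also needs the Markov lemma, a lemma on the dependence between the selected bins and the codebook, and continuity of linear programs. Its Gaussian extension needs a further quantization argument.

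I know of no later paper devoted to reproving Theorem 1, but several general methods yield bounds of this kind:

- the unified coding theorem of Lee and Chung [5];
- output statistics of random binning [6], and Muramatsu's related construction [7], which treats many decoders explicitly;
- stochastic likelihood coding [8], Poisson matching [9] and convex splitting [10].

Besides analyzing the decoders, each method analyzes how the encoder finds or simulates a compatible tuple of codewords. This is done stage by stage, or with one estimate for each subset of the auxiliaries.

**What is new is a proof with no such analysis.** We hide the true auxiliary words in lists of independent decoys and check that the decoders can find them. Since every list is read by some decoder, the decoders together recover all the hidden positions. This fact alone bounds the law of the lists by a multiple of the law of pure noise, outside an unlikely event (inequality (5)). The encoder then picks the best of $M$ independent samples of pure noise, and symmetry finishes the proof.

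Only the usual union bound at the decoders remains. There is no multivariate covering or binning-uniformity lemma, no Markov lemma, no bin-dependence lemma and no continuity argument.

The individual devices are known. Step 1 below is standard simultaneous decoding [11], in the planted form used in [10]. Step 2 uses the counting behind channel-coding converses, as in [12]. Turning a decoder into a compressor is in the spirit of [13]. Step 3 is a rank argument for lossy coding; compare [14]. The contribution is to combine them so that decoding supplies the covering step.

## 3. The proof

We prove a slightly more general statement. Define the relative entropies
$$\Gamma=\mathrm{KL}\Big(P_{XU}\,\Big\|\,P_X\times\prod_{S\in\mathcal S}P_{U_S}\Big),\qquad \Gamma_{l,\mathcal A}=\mathrm{KL}\big(P_{U_{\mathcal S_l}Y_l}\,\big\|\,\Pi_{l,\mathcal A}\big),$$
where
$$\Pi_{l,\mathcal A}=P_{U_{\mathcal S_l\setminus\mathcal A}Y_l}\times\prod_{S\in\mathcal A}P_{U_S}.$$
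By the chain rule, $\Gamma$ is the sum of the right sides of (1), for any ordering. For finite alphabets, $\Gamma_{l,\mathcal A}$ is the right side of (2).

**Theorem 2.** *Let the alphabets be standard Borel spaces and let $U$ be admissible. Assume that $d_l(x,g_l(u,y))\le b(x)$ for all $l,x,u,y$, where $\mathbb E\,b(X)<\infty$. If real numbers $R,r_S\ge0$ satisfy*
$$R+\sum_{S\in\mathcal S}r_S\ge\Gamma,\qquad\quad\sum_{S\in\mathcal A}r_S\le\Gamma_{l,\mathcal A}\quad\text{for all $l$ and }\mathcal A\subseteq\mathcal S_l,\tag{3}$$
*then $R$ is $\mathbf D$-achievable.*

**Theorem 1 follows** by summing (1), with $R=\sum_SR_S$ and $b$ constant. The envelope statement holds because $R(\mathbf D)$ is convex by time sharing. Although only the sum of the constraints (1) is used, I do not claim that this lowers the optimized bound.

### Proof of Theorem 2

Let $L$ and $L_{l,\mathcal A}$ be the likelihood ratios in the definitions of $\Gamma$ and $\Gamma_{l,\mathcal A}$. For finite alphabets they are
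$$L=\frac{p(u\mid x)}{\prod_Sp(u_S)},\qquad L_{l,\mathcal A}=\frac{p(u_{\mathcal A}\mid u_{\mathcal S_l\setminus\mathcal A},y_l)}{\prod_{S\in\mathcal A}p(u_S)}.$$
In general they exist and have integrable logarithms, since $\Gamma<\infty$ by (3), and $\Gamma_{l,\mathcal A}\le\Gamma$ by data processing and the chain rule. Extend them to words of length $n$ by multiplying over coordinates.

Fix $\delta>0$ and put
$$N_S=\big\lceil2^{n(r_S-2\delta)}\big\rceil,\qquad N=\prod_SN_S,\qquad M=\big\lceil2^{n(R+(2k+2)\delta)}\big\rceil.$$
The first inequality in (3) gives
$$\kappa:=2^{n(\Gamma+\delta)}/N\le2^{-n\delta}M.\tag{4}$$

A *bundle* $w$ consists of one list of $N_S$ words of length $n$ for each $S$. A position vector $j=(j_S)_{S\in\mathcal S}$ selects one word from each list; call the resulting tuple $w[j]$. A *noise bundle* has independent words, those of list $S$ having law $P_{U_S}^n$.

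Given a bundle and $\mathbf y_l$, decoder $l$ examines every choice of one position in each list $S\in\mathcal S_l$. A choice *passes* if its words $\mathbf u$ satisfy
$$L_{l,\mathcal A}(\mathbf u,\mathbf y_l)\ge2^{n(\Gamma_{l,\mathcal A}-\delta)}\qquad\text{for all nonempty }\mathcal A\subseteq\mathcal S_l.$$
The decoder takes the first choice that passes, or a fixed choice if none does. It then applies $g_l$ letter by letter.

**Step 1: the decoders find planted words.** Let $(\mathbf X,\mathbf Y,\mathbf U)$ be $n$ independent copies of $(X,Y,U)$. Independently, draw a noise bundle $W_0$ and a uniform position vector $J$. Form $W$ by overwriting $W_0[J]$ with $\mathbf U$.

At decoder $l$, the planted choice passes with probability tending to 1, by the law of large numbers. Now condition on $J$, and consider a choice that differs from $J$ exactly on $\mathcal A\ne\emptyset$. Its words and $\mathbf Y_l$ have joint law $\Pi_{l,\mathcal A}^n$, under which $L_{l,\mathcal A}$ has mean 1. By Markov's inequality, it passes with probability at most $2^{-n(\Gamma_{l,\mathcal A}-\delta)}$. By (3), the number of such choices is
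$$\prod_{S\in\mathcal A}(N_S-1)\le2^{n(\Gamma_{l,\mathcal A}-2\delta)}.$$
So, for each of the finitely many pairs $(l,\mathcal A)$, the probability that any of them passes is at most $2^{-n\delta}$.

Say that the decoders *succeed* if each decoder $l$ has average distortion at most $D_l+\delta$. Let $G$ be the event that, on the bundle $W$,

- every decoder selects the planted positions,
- the decoders succeed, and
- $L(\mathbf X,\mathbf U)\le2^{n(\Gamma+\delta)}$.

The estimate above and the law of large numbers give $\Pr(G)\to1$.

**Step 2: the planted bundle is dominated by noise.** Let $\hat J(w,\mathbf y)$ be the position vector whose $S$-coordinate is the position selected by decoder $\min S$. On $G$ we have $J=\hat J(W,\mathbf Y)$.

Since $U-X-Y$, the law of $(\mathbf X,\mathbf Y,W)$ given $J=j$ has density $L(\mathbf x,w[j])$ with respect to the law of $(\mathbf X,\mathbf Y,W_0)$. On $G$ this density is at most $2^{n(\Gamma+\delta)}$. Hence, for every measurable $\phi\ge0$,
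$$\mathbb E\big[\phi(\mathbf X,W)\mathbf 1_G\big]\le\frac1N\sum_j2^{n(\Gamma+\delta)}\,\mathbb E\big[\phi(\mathbf X,W_0)\,\mathbf 1\{\hat J(W_0,\mathbf Y)=j\}\big]=\kappa\,\mathbb E\,\phi(\mathbf X,W_0).\tag{5}$$
The equality holds because the indicators sum to 1.

**Step 3: the best of $M$ noise bundles does as well.** Let $s(\mathbf x,w)$ be the probability, over $\mathbf Y$ given $\mathbf X=\mathbf x$, that the decoders succeed on the bundle $w$. Since $W-\mathbf X-\mathbf Y$, we have $\mathbb E\,s(\mathbf X,W)\ge\Pr(G)$.

The codebook consists of $M$ fresh independent noise bundles $W_1,\dots,W_M$. The encoder sends the first index $t$ that maximizes $s(\mathbf X,W_t)$, and the decoders use $W_t$. Put
$$\phi(\mathbf x,w)=\Pr\Big\{s(\mathbf x,w)>\max_{1\le t\le M}s(\mathbf x,W_t)\Big\}.$$
For fixed $\mathbf x$, the $M+1$ numbers $s(\mathbf x,W_0),\dots,s(\mathbf x,W_M)$ are i.i.d., and at most one of them strictly exceeds all the others. Thus $\mathbb E\,\phi(\mathbf X,W_0)\le1/(M+1)$. By (4) and (5),
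$$\mathbb E\,\phi(\mathbf X,W)\le\Pr(G^c)+2^{-n\delta}\to0.$$
As $0\le s\le1$, the success probability averaged over codebooks satisfies
$$\mathbb E\max_{1\le t\le M}s(\mathbf X,W_t)\ge\mathbb E\,s(\mathbf X,W)-\mathbb E\,\phi(\mathbf X,W)\to1.$$

Fix codebooks whose failure probabilities $p_n$ tend to 0. For every $c>0$, the expected distortion at decoder $l$ is at most
$$D_l+\delta+c\,p_n+\mathbb E\,(b(X)-c)^+.$$
Choosing $c$ and then $n$ large makes this at most $D_l+2\delta$. The rate tends to $R+(2k+2)\delta$, and $\delta$ was arbitrary. ∎

### The Gaussian version

Theorem 2 of [1] asserts the same linear-programming bound for jointly Gaussian vectors, componentwise squared error and time-shared Gaussian auxiliaries. There the right side of (2) is written as a sum of mutual informations, which is the chain-rule expansion of $\Gamma_{l,\mathcal A}$.

Take $g_l=\mathbb E[X\mid U_{\mathcal S_l},Y_l]$ and clip each coordinate to $[-a,a]$. Given $\epsilon>0$, dominated convergence shows that for large $a$ this raises each distortion by at most $\epsilon$. Our Theorem 2 now applies with $b(x)=2\|x\|^2+2a^2$. So $\sum_SR_S$ is $(\mathbf D+\epsilon\mathbf 1)$-achievable for every $\epsilon>0$, and hence $\mathbf D$-achievable. Gaussianity was not needed, only $\mathbb E\|X\|^2<\infty$. ∎

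## 4. The lower bound

The other main result of [1] is a lower bound. Its original proof is already fairly short, and the gain here is modest. We keep the auxiliary variables of [1], but derive the slope constraint and both monotonicity constraints from one telescoping identity. The identity is standard, and was used for less noisy side information in [15].

Here $A,B,C$ range over random variables jointly distributed with $X$. Consider a variable $V$, and for each $A$ a variable $U_A$ and a number $K(A)\ge0$. Both $K(A)$ and the law of $(X,V,U_A)$ depend on $A$ only through the law of $(X,A)$. As in [1], the auxiliaries are conditionally independent of $A,B,C$ given $X$. The symbol $\emptyset$ denotes a constant variable.

**Theorem 3** ([1, Theorem 3]). *For every $\epsilon>0$, we have $R(\mathbf D)\ge\inf K(\emptyset)-\epsilon$, where the infimum is over all $V,U_\cdot,K$ with the following properties.*

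- **(a)** *Each $U_A$ is independent of $X$.*
- **(b)** *If $X-B-(A_1,\dots,A_q)$, the auxiliaries can be coupled so that $X-(V,U_B)-(U_{A_1},\dots,U_{A_q})$.*
- **(c)** *For each $l$, some function of $(V,U_{Y_l},Y_l)$ has expected distortion at most $D_l+\epsilon$.*
- **(d)** *$K(X)=0$.*
- **(e)** *If $A-B-X$, then $I(B;V,U_A\mid A)\le K(A)-K(B)\le I(B;V,U_B\mid A)$.*
- **(f)** *If $I(Z;B\mid C)\ge I(Z;A\mid C)$ for all $Z$ with $Z-(X,C)-(A,B)$, then $K(A,C)\ge K(B,C)$.*
- **(g)** *If $A-C-B$ and $C$ is a function of $A$ or of $B$, then $K(A)+K(B)\ge K(C)+K(A,B)$.*

*Proof.* Take a code with rate at most $R(\mathbf D)+\epsilon$, distortions at most $D_l+\epsilon$, and message $\Phi$. Generate $\mathbf A,\mathbf B,\dots$ memorylessly from $\mathbf X$. Let $T$ be an independent uniform time in $\{1,\dots,n\}$, and identify $X,A,B,\dots$ with their copies at time $T$. Set
$$V=(\Phi,T),\qquad U_A=(\mathbf A_i)_{i\ne T},\qquad K(A)=\tfrac1nH(\Phi\mid\mathbf A).$$
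Then $K(\emptyset)\le R(\mathbf D)+\epsilon$, and (a), (c), (d) are immediate. The conditional independence convention holds by memorylessness. Property (b) holds because $(U_{A_1},\dots,U_{A_q})$ is obtained by passing $U_B$ through a memoryless channel with independent noise.

For any pair $A,B$, let
$$Z_i=(\mathbf B_1,\dots,\mathbf B_{i-1},\mathbf A_{i+1},\dots,\mathbf A_n),\qquad Z=(\Phi,T,Z_T).$$
Then $Z-X-(A,B)$. Telescoping, and using the independence of $Z_i$ and $(\mathbf A_i,\mathbf B_i)$, gives
$$K(A)-K(B)=\frac1n\sum_{i=1}^n\big[H(\Phi\mid Z_i,\mathbf A_i)-H(\Phi\mid Z_i,\mathbf B_i)\big]=I(Z;B)-I(Z;A).\tag{6}$$
Both mutual informations are at most $H(\Phi)$, so they are finite.

For (f), apply (6) to $(A,C)$ and $(B,C)$, and cancel $I(Z;C)$.

For (e), we have $A-B-Z$, so (6) equals $I(B;Z\mid A)$. Passing the coordinates after $T$ through the channel $P_{A|B}$ turns $(V,U_B)$ into $Z$. Doing the same to the coordinates before $T$ turns $Z$ into $(V,U_A)$. Data processing gives both inequalities.

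For (g), the chain $A-C-B$ gives
$$I(\Phi;\mathbf B\mid\mathbf A,\mathbf C)=I(\Phi,\mathbf A;\mathbf B\mid\mathbf C)\ge I(\Phi;\mathbf B\mid\mathbf C).$$
This says that $K(A,C)+K(B,C)\ge K(C)+K(A,B,C)$. Finally, $K(A)\ge K(A,C)$, $K(B)\ge K(B,C)$ and $K(A,B,C)=K(A,B)$. ∎

## 5. The odd cycle

The principal application in [1] also has a short direct proof. Both halves adapt the index-coding argument of Blasiak, Kleinberg and Lubetzky [16], on which the converse in [1] is also based.

We use the Gaussian rate–distortion theorem [17, Chapter 10]. For an i.i.d. standard Gaussian source and $0<D\le1$, the rate $\frac12\log\frac1D$ is achievable at mean squared error $D$. Conversely, any reconstruction with average mean squared error at most $\Delta$ satisfies $I(\mathbf X;\hat{\mathbf X})\ge\frac n2\log\frac1\Delta$.

**Theorem 4** ([1]). *Let $m\ge5$ be odd, and let $X=(X_1,\dots,X_m)$ have independent standard Gaussian components. Decoder $i$ knows $X_{i-1}$ and $X_{i+1}$, with indices modulo $m$, and must reproduce $X_i$ with mean squared error at most $D\in(0,1]$. Then $R(\mathbf D)=\frac m4\log\frac1D$.*

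*Proof.* In this proof, $\mathbf X_i$ denotes the length-$n$ block of component $i$.

For achievability, compress each $\mathbf X_i$ at rate arbitrarily close to $\frac12\log\frac1D$, and split its bit string into equal halves $a_i,b_i$. Broadcast the $m$ strings $b_i\oplus a_{i+1}$. Decoder $i$ can compute its neighbours' strings, so it recovers $a_i$ and $b_i$.

For the converse, take a code with message $\Phi$ and distortions at most $D+\epsilon$. For $F\subseteq\{1,\dots,m\}$, put $K(F)=\frac1nH(\Phi\mid\mathbf X_F)$. This function is nonnegative and nonincreasing, and it is submodular by the proof of (g). If $i\notin F$ and both neighbours of $i$ lie in $F$, then
$$K(F)-K(F\cup\{i\})=\tfrac1nI(\Phi,\mathbf X_F;\mathbf X_i)\ge\rho:=\tfrac12\log\tfrac1{D+\epsilon}.\tag{7}$$
Write $[a,b]$ for an interval of integers. Use (7) to fill the $(m-3)/2$ interior gaps in each of $\{1,3,\dots,m-2\}$ and $\{2,4,\dots,m-1\}$. Then apply submodularity and monotonicity:
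$$\begin{aligned}2K(\emptyset)&\ge(m-3)\rho+K([1,m-2])+K([2,m-1])\\&\ge(m-3)\rho+K([1,m-1])+K([2,m-2]\cup\{m\})\\&\ge(m-3)\rho+\rho+2\rho.\end{aligned}$$
The last line uses (7) to add $m$ to the first set, and to add $1$ and $m-1$ to the second. The rate is therefore at least $K(\emptyset)\ge m\rho/2$. Let $\epsilon\to0$. ∎
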